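\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf{1}}

\title{\bf A short proof of the spectral characterization of clique extensions of square grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hayat, Koolen and Riaz proved that the $s$-clique extension of the $(t+1)\times(t+1)$-grid
is determined by its spectrum among co-edge-regular graphs when $t\geq 11(s+1)^3(s+2)$.
We give a short and self-contained proof, which replaces their construction and analysis
of large cliques by a two-sided bound on the entries of one matrix.
One further inequality shows that $t\geq17$ suffices for every $s$.
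\end{abstract}
\centerline{{\bf Mathematics Subject Classification:} 05C50, 05C75, 05E30}

\section{Introduction}

Our notation and terminology are collected in Section \ref{sec-prelim}.\\

A regular graph is co-edge-regular when all pairs of distinct nonadjacent vertices have the
same number $\mu$ of common neighbors. The purpose of this note is to give a short proof of the following result.

\begin{theorem}\label{main}
Let $s\geq2$ and $t\geq 9s^3$ be integers. Up to isomorphism, the only co-edge-regular graph with spectrum
\begin{equation}\label{spectrum}
\big\{\big(s(2t+1)-1\big)^{1},\,(st-1)^{2t},\,(-1)^{(s-1)(t+1)^{2}},\,(-s-1)^{t^2}\big\}
\end{equation}
is the $s$-clique extension of the $(t+1)\times(t+1)$-grid.
\end{theorem}

For $t\geq 11(s+1)^3(s+2)$ this is the main theorem of Hayat, Koolen and Riaz \cite{HKR}.
Their bound exceeds $9s^3$, so Theorem \ref{main} contains their result in full.
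Earlier, Yang, Abiad and Koolen \cite{YAK} had settled the case $s=2$ for very large $t$,
without assuming co-edge-regularity.\\

The proof in \cite{HKR} uses interlacing and the Hoffman bound to find two large cliques through every vertex.
It then determines the orders, the intersections and the number of these cliques by a sequence of counting arguments.
Gavrilyuk and Koolen \cite{GK} also construct large cliques in the version that they need for the Grassmann graphs.
We look instead for twins, that is, vertices with the same closed neighborhood.
Lemma \ref{key} says that two adjacent vertices are either twins or have $st+s-2$ common neighbors,
up to an error less than $2s^2$. The squares of these errors around a vertex add up to a multiple of $s^2t^2$.
For large $t$ they must therefore all vanish, and the theorem follows.\\

The sum-of-squares identity is taken from \cite[Section 3]{HKR}, where it is also used with an integrality argument.
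We also use that, for nonadjacent $y$ and $z$, the sum of $|N(y)\cap N(w)|$ over the common neighbors $w$ of $y$ and $z$
is constant. Gebremichel, Cao and Koolen \cite{GCK} named this property strong co-edge-regularity, and
combined it with inclusion--exclusion in a neighborhood to study the case $\mu=2$; see also Ge and Koolen \cite{GeK}.
Both identities are consequences of Hoffman's polynomial identity \cite{H63}, and we derive them again below.
What we add is Lemma \ref{key} and its use to find the twins directly.\\

Theorem \ref{main} is proved in Sections \ref{sec-prelim}--\ref{sec-proof}.
In Section \ref{sec-uniform}, which is not needed for that proof, we remove the dependence on $s$.

\begin{theorem}\label{uniform}
The conclusion of Theorem \ref{main} holds for all integers $s\geq2$ and $t\geq17$.
\end{theorem}

\section{Preliminaries}\label{sec-prelim}

\subsection{Definitions}

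Graphs are finite and simple. The spectrum of a graph is that of its adjacency matrix, with multiplicities
written as exponents. We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector.
The set of neighbors of a vertex $x$ is $N(x)$, the subgraph induced on it is the \emph{local graph} at $x$,
and $N[x]:=N(x)\cup\{x\}$. A graph is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if it is
$k$-regular on $n$ vertices and two distinct vertices have $\lambda$ or $\mu$ common neighbors, according as they are adjacent or not.\\

Vertices $x$ and $y$ are \emph{twins} if $N[x]=N[y]$. This is an equivalence relation; in particular, $x$ is a twin of itself.
We denote by $m_x$ the order of the twin class of $x$, and by $R(x)$ the set of neighbors of $x$ that are not twins of $x$.
Each twin class is a clique, and two twin classes are joined by all possible edges or by none.

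\subsection{Square grids and their clique extensions}

The \emph{$m\times m$-grid} is the line graph of $K_{m,m}$. To form the \emph{$s$-clique extension} of a graph,
replace its vertices by disjoint cliques of order $s$, and join two of these cliques completely when the
corresponding vertices are adjacent. The $s$-clique extension of the $(t+1)\times(t+1)$-grid is co-edge-regular
with spectrum (\ref{spectrum}), so the content of Theorem \ref{main} is uniqueness.
We recognize the grid by a classical result of Shrikhande, whose proof we include for completeness.

\begin{lemma}[Shrikhande \cite{S59}]\label{grid}
For $t\geq4$, a strongly regular graph $Q$ with parameters $((t+1)^2,2t,t-1,2)$ is the $(t+1)\times(t+1)$-grid.
\end{lemma}
\begin{proof}
A local graph $\Delta$ of $Q$ is $(t-1)$-regular on $2t$ vertices, and two nonadjacent vertices $y,z$ of $\Delta$
have at most one common neighbor in $\Delta$. If they have one, then their closed neighborhoods cover all of $\Delta$
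except for a single vertex $u$. Each neighbor of $u$ in $\Delta$ is then adjacent to $y$ or to $z$, so $t-1\leq2$,
a contradiction. Hence $\Delta$ is the disjoint union of two cliques of order $t$.

So the maximal cliques of $Q$ have order $t+1$, each vertex is in two of them, and each edge is in one.
Thus $Q$ is the line graph of their intersection graph $H$, which is $(t+1)$-regular on $2(t+1)$ vertices.
A triangle of $H$ would give a triangle of $Q$ lying in no maximal clique, so $H$ has none.
The neighborhoods of two adjacent vertices therefore partition $H$ into two independent sets, and $H=K_{t+1,t+1}$.
\end{proof}

\subsection{A matrix associated with the spectrum}

From now on, $\G$ is a co-edge-regular graph with spectrum (\ref{spectrum}), where $s\geq2$ and $t\geq1$.
It has $s(t+1)^2$ vertices, and $|N[x]|=s(2t+1)$ for each vertex $x$. Let $A$ be its adjacency matrix, and put
\[
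B:=A+I,\qquad F:=B^2-s(t-1)B-2sJ.
\]
The matrix $F$ is symmetric. The proof below shows that it is $s^2t$ times the orthogonal projection onto the column space of $B$.

\begin{lemma}\label{matrix}
We have $\mu=2s$,
\begin{equation}\label{products}
FB=s^2t\,B,\qquad F^2=s^2t\,F,
\end{equation}
and
\begin{equation}\label{entries}
F_{xy}=\begin{cases}
|N[x]\cap N[y]|-s(t+1) & \text{if } y\in N[x],\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
In particular, $F_{xy}=st$ if $x$ and $y$ are twins.
\end{lemma}
\begin{proof}
We have
\[
F\one=\big(s(2t+1)\cdot s(t+2)-2s^2(t+1)^2\big)\one=s^2t\,\one.
\]
On $\one^{\perp}$ the eigenvalues of $B$ are $st$, $-s$ and $0$, and $F$ acts on the corresponding eigenspaces
as $s^2t$, $s^2t$ and $0$. This gives (\ref{products}).

Since $(B^2)_{xy}=|N[x]\cap N[y]|$, the first case of (\ref{entries}) holds, and $F_{xy}=\mu-2s$ for each of the
$st^2$ vertices $y\notin N[x]$. These $st^2$ entries add up to $(F\one)_x-(FB)_{xx}=0$. Hence $\mu=2s$, and the second case follows.
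\end{proof}

\section{Twins in $\G$}\label{sec-twins}

We first bound the entries of $F$ that do not come from twins, independently of $t$.

\begin{lemma}\label{key}
Let $x$ and $y$ be adjacent vertices that are not twins. Then
\[
s-\frac{2s^2}{m_x}\leq F_{xy}\leq s.
\]
In particular, $|F_{xy}|<2s^2$.
\end{lemma}
\begin{proof}
The set $N[x]\setminus N[y]$ is nonempty, because $N[x]$ and $N[y]$ are different sets of the same size.
By (\ref{entries}) and (\ref{products}),
\[
\sum_{z\in N[x]\setminus N[y]}F_{xz}=(FB)_{xx}-(FB)_{xy}=0,
\]
so we can choose $z\in N[x]\setminus N[y]$ with $F_{xz}\geq0$. The vertices $y$ and $z$ are distinct and nonadjacent,
so $M:=N[y]\cap N[z]$ has exactly $2s$ elements. Inclusion--exclusion inside $N[x]$ gives
\[
|N[x]\cap N[y]|+|N[x]\cap N[z]|\leq |N[x]|+|M|=s(2t+3).
\]
By (\ref{entries}) this reads $F_{xy}+F_{xz}\leq s$. Hence $F_{xy}\leq s$, and the upper bound is proved
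for all adjacent pairs that are not twins.

Every $w\in M$ is adjacent to $y$, and is not a twin of $y$ since it is also adjacent to $z$.
By the upper bound, all terms of the sum
\[
\sum_{w\in M}(s-F_{yw})=2s^2-(FB)_{yz}=2s^2
\]
are nonnegative. The $m_x$ twins of $x$ lie in $M$, and each of them contributes $s-F_{xy}$.
Thus $m_x(s-F_{xy})\leq2s^2$, which is the lower bound.
\end{proof}

This bound determines the order of the twin classes.

\begin{proposition}\label{classes}
If $t\geq9s^3$, then every twin class of $\G$ has order $s$.
\end{proposition}
\begin{proof}
Let $x$ be a vertex. By (\ref{products}) we have $\sum_y F_{xy}^2=s^2t\,F_{xx}=s^3t^2$.
Each twin of $x$ contributes $s^2t^2$ to this sum. Therefore, whatever the value of $t$,
\begin{equation}\label{squares}
\sum_{y\in R(x)}F_{xy}^2=(s-m_x)\,s^2t^2.
\end{equation}
For $t\geq 9s^3$, Lemma \ref{key} shows that the left-hand side is at most
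\[
s(2t+1)\cdot4s^4<9s^5t\leq s^2t^2.
\]
So the integer $s-m_x$ satisfies $0\leq s-m_x<1$, and $m_x=s$.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Proposition \ref{classes}, all twin classes have order $s$. Hence $\G$ is the $s$-clique extension of a graph $Q$
whose vertices are these classes. The graph $Q$ has $(t+1)^2$ vertices and valency $2t$.
As $\mu=2s$, two distinct nonadjacent vertices of $Q$ have two common neighbors.
If $x$ and $y$ lie in adjacent classes, then $F_{xy}=0$ by (\ref{squares}). By (\ref{entries}), the set
$N[x]\cap N[y]$ then consists of $t+1$ classes, including those of $x$ and $y$.
So $Q$ is strongly regular with parameters $((t+1)^2,2t,t-1,2)$, and Lemma \ref{grid} identifies it as the
$(t+1)\times(t+1)$-grid.
\qed

\section{A bound independent of $s$}\label{sec-uniform}

Section \ref{sec-proof} used only that $t\geq4$ and that all twin classes have order $s$.
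To obtain the latter for $t\geq17$, we sharpen the lower bound of Lemma \ref{key}.

\begin{lemma}\label{sharper}
If $x$ and $y$ are adjacent vertices that are not twins, then $F_{xy}>-3s$.
\end{lemma}
\begin{proof}
We may assume that $f:=F_{xy}$ is negative. Let $W:=N[x]\cap N[y]$, so that $|W|=s(t+1)+f$.
By Lemma \ref{matrix},
\begin{align*}
\sum_{w\in W}(s-F_{xw})(s-F_{yw})&=s^2|W|-s(FB)_{xy}-s(FB)_{yx}+(F^2)_{xy}\\
&=s^2\big(s(t+1)+f\big)-2s^3t+s^2tf\\
&=2s^2f-s^2(t-1)(s-f).
\end{align*}
All twins of $x$ and all twins of $y$ lie in $W$, and each contributes $-s(t-1)(s-f)$ to the sum.
The other terms are nonnegative by Lemma \ref{key}. Hence
\[
s(t-1)(s-f)(m_x+m_y-s)\geq-2s^2f>0,
\]
and so $m_x+m_y>s$. By symmetry we may assume that $m_x>s/2$. Then Lemma \ref{key} gives $f>s-4s=-3s$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{uniform}.}
Let $x$ be a vertex and put $\ell:=s-m_x$. Then $\ell\geq0$ by (\ref{squares}), and $|R(x)|=2st+\ell$.
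From $(FB)_{xx}=s^2t$ we get $\sum_{y\in R(x)}F_{xy}=\ell st$.
Together with (\ref{squares}) and Lemmas \ref{key} and \ref{sharper}, this gives
\[
0\leq\sum_{y\in R(x)}(s-F_{xy})(3s+F_{xy})=s^2\big(6st-\ell(t^2+2t-3)\big).
\]
For $t\geq17$ we have $t^2+2t-3>18t$, so $\ell<s/3$. Thus every twin class has order greater than $2s/3$ and at most $s$.

Now choose $y\in R(x)$ and $z\in N[x]\setminus N[y]$. The set $N[y]\cap N[z]$ contains $x$, has $2s$ elements,
and is a union of twin classes. It must therefore consist of exactly two classes, both of order $s$.
So $m_x=s$ for every $x$, and the argument of Section \ref{sec-proof} applies.
\qed

\begin{thebibliography}{9}

\bibitem{GK}
A.L. Gavrilyuk, J.H. Koolen, On a characterization of the Grassmann graphs,
arXiv:1806.02652.

\bibitem{GeK}
H.-J. Ge, J.H. Koolen, On co-edge-regular graphs with 4 distinct eigenvalues,
{\em Electron. J. Combin.}, 32(3) (2025), \#P3.55.

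\bibitem{GCK}
B. Gebremichel, M.-Y. Cao, J.H. Koolen, Two characterizations of the grid graphs,
arXiv:2103.02428.

\bibitem{HKR}
S. Hayat, J.H. Koolen, M. Riaz, A spectral characterization of the $s$-clique extension of the square grid graphs,
{\em European J. Combin.}, 76 (2019), 104--116; arXiv:1806.03593.

\bibitem{H63}
A.J. Hoffman, On the polynomial of a graph,
{\em Amer. Math. Monthly}, 70 (1963), 30--36.

\bibitem{S59}
S.S. Shrikhande, The uniqueness of the $L_{2}$ association scheme,
{\em Ann. Math. Statist.}, 30 (1959), 781--798.

\bibitem{YAK}
Q. Yang, A. Abiad, J.H. Koolen, An application of Hoffman graphs for spectral characterizations of graphs,
{\em Electron. J. Combin.}, 24(1) (2017), \#P1.12.

\end{thebibliography}
\end{document}
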